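# Non-intersecting Brownian motions on the circle above the phase transition, and the Jacobi theta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ non-intersecting Brownian motions on a circle, with arbitrary starting and ending positions. At every temperature above the Douglas–Kazakov value, we prove that the total winding number is asymptotically a discrete Gaussian, so that its characteristic function is a Jacobi theta function. We assume only that the empirical measures of the endpoints converge, and in this generality the temperature threshold is sharp. The modulus of the theta function is determined by a pair of equations for two circle diffeomorphisms, which also solve the Gross–Matytsin boundary value problem for the complex Burgers equation. The proof applies a maximum principle to exact relations between ratios of partition functions, and needs no steepest descent analysis.

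## 1 Introduction and statement of results

### 1.1 Non-intersecting Brownian motion on the circle

Let $\mathbb T=\mathbb R/\mathbb Z$ and fix a temperature $T>0$. Take $n$ Brownian motions on $\mathbb T$ with variance $h=T/n$ per unit time. They start at $a_1,\dots,a_n$, and are conditioned not to meet for $0<t<1$ and to occupy $b_1,\dots,b_n$ at time $1$. Endpoints may coincide, in which case the model is defined by continuity. The endpoints depend on $n$, and our only assumption is the weak convergence

$$\frac1n\sum_k\delta_{a_k}\to\mu,\qquad \frac1n\sum_l\delta_{b_l}\to\nu. \tag{1.1}$$

The probability measures $\mu,\nu$ are arbitrary. In particular, any number of starting and ending points, with any multiplicities, is allowed.

On the line, the order of the paths decides where each of them ends. On the circle it does so only up to a cyclic shift. The total displacement of the lifted paths,

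$$\mathsf D=\sum_k\bigl(x_k(1)-x_k(0)\bigr)\ \in\ \Gamma_n:=\sum_l b_l-\sum_k a_k+\mathbb Z,$$

is therefore random. We call it the *winding number* and write $P_n(D)=\mathbb P(\mathsf D=D)$. The model is equivalent to $U(n)$ Yang–Mills theory on a cylinder with prescribed boundary holonomies, where $\mathsf D$ is the instanton number up to a constant; see [FMS, GM].

### 1.2 The phase transition

Delvaux and Kuijlaars [DeK] considered two groups of paths on the line. The groups decouple at low temperature, and the Painlevé II equation appears at the temperature where they first touch. The tacnode at the point of contact was analyzed in [DKZ]. For general endpoints on the line, the limit shape is known from [Ma, GZ, Gu], and local statistics were obtained under regularity assumptions in [Hu, AH].

On the circle a group can touch itself. This is the Douglas–Kazakov transition [DoK]. Liechty and Wang [LW] treated it by Riemann–Hilbert methods when all paths start and end at one common point. The critical temperature is then $T=1/4$, which corresponds to $\pi^2$ on a circle of length $2\pi$. They showed that $\mathsf D\to0$ in probability for $T\le 1/4$, with Painlevé II corrections at the critical point, and that $\mathsf D$ is asymptotically a discrete Gaussian for $T>1/4$. A drift was added in [BL]. Discrete Gaussians also occur in certain tiling models on multiply connected domains [ARV, BGG].

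For general endpoints, Gross and Matytsin [GM] predicted that the large $n$ limit is governed by the complex Burgers equation. The orthogonal polynomials of [LW] are not available in this case. To our knowledge the law of the winding number was open, even for two starting and two ending points in general position. We determine it for all endpoints and all $T>1/4$.

### 1.3 The limiting equations

Regard $\mu,\nu$ as $1$-periodic measures on $\mathbb R$, and put

$$\kappa(u)=\frac1{4\cosh^2(u/2)}.$$

**Definition 1.1** (Limiting equations). Let $d\in\mathbb R$. A *solution* for $(\mu,\nu,T,d)$ consists of a number $L>0$ and increasing $C^1$ diffeomorphisms $\xi,\eta$ of $\mathbb R$, with $\xi(y+1)=\xi(y)+L$ and $\eta(z+1)=\eta(z)+L$, such that the kernel

$$\Pi(y,z)=T\,\xi'(y)\,\eta'(z)\,\kappa\bigl(\xi(y)-\eta(z)\bigr)$$

satisfies

$$\int_{\mathbb R}\Pi(y,z)\,d\nu(z)=1\ \text{ for all }y,\qquad \int_{\mathbb R}\Pi(y,z)\,d\mu(y)=1\ \text{ for all }z, \tag{1.2}$$

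$$\int_{[0,1)}\int_{\mathbb R}(z-y)\,\Pi(y,z)\,d\nu(z)\,d\mu(y)=d. \tag{1.3}$$

**Theorem 1.2** (Existence and uniqueness). *For every $T>0$ there is at most one solution, up to adding a common constant to $\xi$ and $\eta$. For $T>1/4$ a solution exists, and $L=L(d)$ is continuous in $d$.*

### 1.4 Asymptotics of the winding number

**Theorem 1.3** (Ratio asymptotics). *Assume (1.1) and $T>1/4$. If $D_n\in\Gamma_n$ and $D_n/n\to d$, then*

$$\lim_{n\to\infty}\frac{P_n(D_n+1)\,P_n(D_n-1)}{P_n(D_n)^2}=e^{-L(d)}.$$

Since $d$ is arbitrary, this covers the large deviation range as well as the typical one. In the typical range it leads to our main result.

**Theorem 1.4** (Discrete Gaussian law). *Assume (1.1) and $T>1/4$. The equation*

$$d+\frac12=T\int_0^1(1-u)\,L(d+u)\,du \tag{1.4}$$

*has a unique root $d_*$. With $L=L(d_*)$, there are real numbers $c_n=nd_*+o(n)$ such that*

$$\lim_{n\to\infty}\ \sum_{D\in\Gamma_n}\left|P_n(D)-\frac{e^{-L(D-c_n)^2/2}}{\sum_{D'\in\Gamma_n}e^{-L(D'-c_n)^2/2}}\right|=0.$$

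**Remark 1.5** (Examples). If $\mu$ or $\nu$ is uniform, then $L=1/T$. If $\mu=\nu=\delta_0$ and $d=0$, the equations reduce to

$$4T=\sum_{m\in\mathbb Z}\cosh^{-2}(mL/2),$$

which is solvable exactly when $T>1/4$. This is the case of [LW], whose results show that Theorem 1.4 fails in general for $T\le1/4$. Particular endpoints may have a lower critical temperature, and we do not determine it.

**Remark 1.6** (Meaning of $L$). In Section 5 we construct from $\xi,\eta$ a solution of the complex Burgers equation with boundary measures $\mu,\nu$. Its density is positive on an annulus in the time-space cylinder, and $\pi/L$ is the modulus of this annulus in the complex structure of [KO]. We neither use nor prove a law of large numbers for the paths themselves.

### 1.5 Outline of the paper

The recurrence coefficients in [DeK] satisfy scalar product relations, which fix the row and column sums of a certain matrix. Section 2 derives their analogues on the circle. One of them is a convex elliptic difference equation for the logarithm of the partition function, viewed as a function of the boundary data. As in the theory of Evans and Krylov [Ev, Kr], second differences of a solution are supersolutions of the linearized equation.

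We use this in Section 3 to obtain a priori bounds, which is where the threshold $1/4$ arises. In Section 4 we show that theta functions, and with them the limiting equations, appear wherever such a supersolution is nearly minimal. Section 5 proves uniqueness. Section 6 passes to arbitrary boundary data and completes the proofs.

## 2 Partition functions and scalar product relations

In Sections 2 and 3 we let $n$ vary for a given $h$, and $T$ stands for $nh$.

### 2.1 Boundary data

Put $g(u)=(2\pi h)^{-1/2}e^{-u^2/2h}$ and $\Delta(a)=\prod_{k<l}\pi^{-1}\sin\pi(a_l-a_k)$. For $a,b\in\mathbb R^n$ define

$$Z(a,b)=\frac1{\Delta(a)\Delta(b)}\sum_{j\in\mathbb Z^n,\ \sum j_l=0}\det\bigl[g(b_l+j_l-a_k)\bigr]_{k,l=1}^n. \tag{2.1}$$

We use two classical facts.

- If $a,b$ lie in the alcove $\{x_1<\dots<x_n<x_1+1\}$, the sum in (2.1) is the transition density of Brownian motion killed on leaving the alcove [HW].
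- The function $Z$ extends analytically to all $a,b$ and is strictly positive. Up to a constant, it is the heat kernel of $\mathbb R\times SU(n)$ averaged over a conjugacy class [Fr].

The value $Z(a,b)$ depends only on the multisets $a,b$ modulo $1$ and on $D=\sum_l b_l-\sum_k a_k$. We call such a triple a *boundary datum* $N$, and write $F(N)=\log Z(N)$. For fixed multisets, $P_n(D)$ is proportional to $Z(N)$.

There are two ways to change a datum.

- The datum $N+j\mathbf w$ is obtained by replacing $D$ with $D+j$.
- A *pair* of $N$ is $\mathbf e=(a_k,b_l+j)$, indexed by $1\le k,l\le n$ and $j\in\mathbb Z$. Its length is $d(\mathbf e)=b_l+j-a_k$. The datum $N+\mathbf e$ has an extra copy of $a_k$ and of $b_l$, while $N-\mathbf e$ has these two points removed. Their displacements are $D\pm d(\mathbf e)$.

We write $\mathbf e_{kl}=(a_k,b_l)$, so that the general pair is $\mathbf e_{kl}+j\mathbf w$. A *direction* is a pair or one of the $j\mathbf w$ with $j\ne0$, and we put $d(j\mathbf w)=j$. Finally, set

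$$X_{\mathbf e}(N)=F(N+\mathbf e)+F(N-\mathbf e)-2F(N),\qquad Y(N)=F(N)-F(N+\mathbf w).$$

**Lemma 2.1** (Translation and monotonicity). *We have*

$$\sum_k\partial_{a_k}F=-\sum_l\partial_{b_l}F=D/h. \tag{2.2}$$

*The function $Y$ is nonincreasing in each $a_k$ and nondecreasing in each $b_l$. Moreover $-1/h\le X_{\mathbf w}\le0$.*

*Proof.* Equation (2.2) holds term by term in (2.1).

The alcove is closed under coordinatewise maxima and minima, and the Gaussian kernel is log-supermodular. Log-supermodularity is preserved by products and by integrating out variables [KR]. By discretizing time, the killed transition density is therefore log-supermodular.

For $a,b$ in the alcove, the datum $N+\mathbf w$ is represented by $(b_2,\dots,b_n,b_1+1)\ge b$. This gives the monotonicity in $a$. The monotonicity in $b$ follows from $Z(a,b)=Z(b,a)$.

By (2.2) we have $\sum_l\partial_{b_l}Y=1/h$, so $0\le\partial_{b_1}Y\le 1/h$. Integrating over a unit interval bounds $-X_{\mathbf w}(N)=Y(N)-Y(N-\mathbf w)$. $\square$

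### 2.2 Scalar product relations

Define

$$G_N(s)=\sum_{j\in\mathbb Z}e^{js}Z(N+j\mathbf w),\qquad W(s)=G_N(s+\pi i),$$

$$G^\pm_{kl}=G_{N\pm\mathbf e_{kl}},\qquad R^\pm_{kl}=G^\pm_{kl}/W.$$

We denote by $\langle\cdot\rangle$ the mean over a period $2\pi i$ along a vertical line on which $W\neq0$.

**Proposition 2.2** (Scalar product relations).

(a) *We have*

$$h\sum_lR^+_{kl}R^-_{kl}=1-\partial_s\partial_{a_k}\log W,\qquad h\sum_kR^+_{kl}R^-_{kl}=1+\partial_s\partial_{b_l}\log W, \tag{2.3}$$

$$\frac hn\sum_{k,l}R^+_{kl}R^-_{kl}=1-\frac1T\,\partial_s^2\log W. \tag{2.4}$$

*In particular, all row and column sums of the matrix $h\langle R^+_{kl}R^-_{kl}\rangle$ equal $1$.*

(b) *We have*

$$h\sum_{k,l}\bigl\langle R^+_{kl}\,(b_l-a_k-\partial_s)R^-_{kl}\bigr\rangle=D+\langle W'/W\rangle. \tag{2.5}$$

(c) *Let $s_0$ be a simple real zero of $W$. Then the matrix $G^-(s_0)$ has rank one, and*

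$$\frac{G^+_{kl}(s_0)G^-_{kl}(s_0)}{W'(s_0)^2}=\tau_k\sigma_l,\qquad \tau_k,\sigma_l>0,\qquad h\sum_k\tau_k=h\sum_l\sigma_l=1. \tag{2.6}$$

*The quantities*

$$a_k+h\sum_l\sigma_l(\log G^-_{kl})'(s_0),\qquad b_l-h\sum_k\tau_k(\log G^-_{kl})'(s_0) \tag{2.7}$$

*are independent of $k$ and of $l$, respectively.*

*Proof.* By continuity we may assume that the $a_k$ are distinct modulo $1$, and likewise the $b_l$. Let

$$\varphi(u)=\sum_j(-1)^{nj}e^{js}g(u+j),\qquad E_{kl}=e^{s(b_l-a_k)}\varphi(b_l-a_k).$$

Shifting one variable by $1$ multiplies $\Delta$ by $(-1)^{n-1}$. Hence $\det E=e^{sD}\Delta(a)\Delta(b)W$, whereas determinants of size $n\pm1$ built from the same $\varphi$ give the series $G$, without alternating signs.

Since $h\varphi'=-(u+\partial_s)\varphi$, replacing $\varphi$ by $\varphi'$ in $E$ gives $-E_s/h$, and replacing it by $\varphi''$ gives $E_{ss}/h^2-E/h$. Put

$$M=E/h-(E_{ss}-E_sE^{-1}E_s)/h^2,\qquad K=E_sE^{-1}.$$

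Then

$$hME^{-1}=I-K_s/h,\qquad \partial_{a_k}\partial_{b_l}\log W=M_{kl}(E^{-1})_{lk}. \tag{2.8}$$

Let $A_k=\prod_{i\ne k}\pi^{-1}\sin\pi(a_k-a_i)$, and define $B_l$ similarly from $b$. Border the matrix $[\varphi(b_l-a_k)]$ by new points $y,z$, expand its determinant by the Schur complement, and apply $\partial_y\partial_z$ at $(a_k,b_l)$. This gives the first of the following formulas, and Cramer's rule gives the second:

$$M_{kl}=e^{s(b_l-a_k)}A_kB_lR^+_{kl},\qquad (E^{-1})_{lk}=\frac{e^{-s(b_l-a_k)}}{A_kB_l}R^-_{kl}. \tag{2.9}$$

(a) We have obtained $R^+_{kl}R^-_{kl}=\partial_{a_k}\partial_{b_l}\log W$. By (2.2),

$$h\sum_k\partial_{a_k}W=-h\sum_l\partial_{b_l}W=(D+\partial_s)W.$$

Summation over $l$, over $k$, or over both gives (a).

(b) By (2.8),

$$-h\operatorname{Tr}(M\,\partial_sE^{-1})=\operatorname{Tr}K-\frac1{2h}\partial_s\operatorname{Tr}K^2.$$

Here $\operatorname{Tr}K=D+W'/W$. The shift $s\mapsto s+2\pi i$ conjugates $K$ by a diagonal matrix, so the last term has mean zero. Now insert (2.9).

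(c) Up to diagonal factors, $G^-(s_0)$ is the cofactor matrix of a singular matrix. Its entries are positive, so its rank is one.

At $s_0$ we have $G^+_{kl}G^-_{kl}=-\partial_{a_k}W\,\partial_{b_l}W$. This gives (2.6) with $\tau_k=-\partial_{a_k}s_0$ and $\sigma_l=\partial_{b_l}s_0$. Their sums are given by (2.2), and then their signs follow from $G^\pm_{kl}(s_0)>0$.

By (2.8), $ME^{-1}$ has no residue at $s_0$. Its $(k,k')$ entry is a constant times

$$e^{s(a_{k'}-a_k)}\,W^{-2}\sum_lG^+_{kl}G^-_{k'l}.$$

By the rank one property, $G^+_{kl}(s_0)G^-_{k'l}(s_0)$ is proportional to $\sigma_l$ as $l$ varies. The vanishing of the residue therefore reads

$$a_{k'}-a_k+h\sum_l\sigma_l\bigl(\log G^+_{kl}+\log G^-_{k'l}\bigr)'(s_0)=W''(s_0)/W'(s_0).$$

Fixing $k$ and varying $k'$ proves the first assertion about (2.7). The second follows in the same way from $E^{-1}M$. $\square$

### 2.3 A difference equation for the partition function

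Define $c_{\mathbf e}=h/n$ for pairs, and $c_{j\mathbf w}=2j^2/T-1$. Multiply (2.4) by $W^2$. The constant Fourier coefficient gives

$$\sum_{\mathbf e}p_{\mathbf e}(N)=1,\qquad p_{\mathbf e}(N):=c_{\mathbf e}\exp X_{\mathbf e}(N), \tag{2.10}$$

where the sum runs over all directions. For $T<2$ all its terms are positive. This is the elliptic equation mentioned in Section 1.5.

The coefficient of $e^s$ gives

$$\frac hn\sum_{\text{pairs }\mathbf e}Z(N+\mathbf e+\mathbf w)Z(N-\mathbf e)=\sum_j\Bigl(\frac{(2j+1)^2}{2T}-1\Bigr)Z(N+(j+1)\mathbf w)\,Z(N-j\mathbf w). \tag{2.11}$$

In the same way, the constant coefficient in the first relation of (2.3) gives

$$h\sum_{l,j}e^{X_{\mathbf e_{kl}+j\mathbf w}}+\sum_jj\,e^{X_{j\mathbf w}}\,\partial_{a_k}\bigl(F(N+j\mathbf w)-F(N-j\mathbf w)\bigr)=\sum_je^{X_{j\mathbf w}}. \tag{2.12}$$

All terms on the left are nonnegative by Lemma 2.1. There is a symmetric relation for $b_l$.

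## 3 A priori bounds

We write $\psi(u)=e^u-1-u\ge0$. The letters $c,C$ denote positive constants that are independent of $h$ and $N$.

### 3.1 Concavity

Assume $T\le4/7$. Then $c_{\mathbf w}+c_{-\mathbf w}\ge5$, so (2.10) gives

$$X_{\mathbf w}(N)\le-\log5 \tag{3.1}$$

for every $N$. Put

$$s_*(N)=\tfrac12\bigl(Y(N-\mathbf w)+Y(N)\bigr).$$

By (3.1),

$$e^{js_*(N)}Z(N+j\mathbf w)\le5^{-j^2/2}Z(N). \tag{3.2}$$

Since $\sum_{j\ne0}5^{-j^2/2}<0.98$, the term $j=0$ dominates $W$ on the line $\operatorname{Re}s=s_*(N)$. Thus $|W|\ge Z(N)/50$ there and $\langle W'/W\rangle=0$. From now on all means are taken on this line.

Likewise the $j$th term dominates on $\operatorname{Re}s=s_*(N+j\mathbf w)$. By the argument principle, $W$ has exactly one zero $s_j$ modulo $2\pi i$ between this line and the next. It is simple, and it is real because $W$ changes sign.

### 3.2 The threshold temperature

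**Proposition 3.1** (Nondegeneracy). *Let $1/4<T_1<T_2<4/7$. Then $X_{\mathbf w}(N)\ge-C$ for all small $h$ and all $N$ with $nh\in[T_1,T_2]$.*

*Proof.* By (2.2), $X_{\mathbf w}$ is unchanged by a common translation of the $b_l$. It therefore attains a minimum $m(n)$ over the data with $n$ paths. Put

$$\gamma(n)=m(n+1)+m(n-1)-2m(n).$$

Fix a compact interval $J\subset(1/4,4/7)$ with $[T_1,T_2]$ in its interior. We claim that, for suitable $c,C$ and small $h$,

$$nh\in J\ \text{ and }\ m(n)\le-C\quad\Longrightarrow\quad\gamma(n)\le-c. \tag{3.3}$$

This suffices. Indeed, if $m(n)\le-C$ with $nh\in[T_1,T_2]$, iteration of (3.3) gives $m(n\pm i)\le-ci(i-1)/2$ for one of the signs, as long as $(n\pm i)h\in J$. For $i$ of order $1/h$ this contradicts $m\ge-1/h$.

Suppose that (3.3) fails. Then along a sequence $h\to0$ we have $nh\in J$, $m(n)\to-\infty$ and $\gamma(n)\ge-o(1)$. Let $N$ be a minimizer, and put

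$$u^\pm_{\mathbf e}=X_{\mathbf e}(N\pm\mathbf w)-X_{\mathbf e}(N).$$

Since difference operators commute,

$$v_{\mathbf e}:=u^+_{\mathbf e}+u^-_{\mathbf e}=X_{\mathbf w}(N+\mathbf e)+X_{\mathbf w}(N-\mathbf e)-2m(n)\ge-o(1),$$

uniformly in $\mathbf e$. Equation (2.10) at $N$ and $N\pm\mathbf w$ gives

$$\sum_{\mathbf e}p_{\mathbf e}(N)\bigl(\psi(u^+_{\mathbf e})+\psi(u^-_{\mathbf e})+v_{\mathbf e}\bigr)=0.$$

The directions $j\mathbf w$ have total $p$-mass $o(1)$, because $X_{j\mathbf w}(N)\le m(n)-(j^2-1)\log5$. Hence there is a set $\mathcal G$ of pairs, of $p$-mass $1-o(1)$, on which $u^+_{\mathbf e}$ and $v_{\mathbf e}$ tend to $0$ uniformly. As $v_{\mathbf e}\ge\gamma(n)\ge -o(1)$, it follows that $\gamma(n)\to0$ and

$$X_{\mathbf w}(N\pm\mathbf e)=m(n\pm1)+o(1),\qquad\mathbf e\in\mathcal G. \tag{3.4}$$

Now put

$$y_{\mathbf e}=\frac{Z(N+\mathbf e+\mathbf w)Z(N-\mathbf e)}{Z(N)Z(N+\mathbf w)}.$$

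On the right of (2.11) only $j=0,-1$ contribute in the limit, so

$$\frac hn\sum_{\mathbf e}y_{\mathbf e}=\frac1T-2+o(1). \tag{3.5}$$

Directly from the definitions,

$$y_{\mathbf e}\,y_{\mathbf e-\mathbf w}=\exp\bigl(2X_{\mathbf e}(N)+u^+_{\mathbf e}\bigr),\qquad \frac{y_{\mathbf e+\mathbf w}\,y_{\mathbf e-\mathbf w}}{y_{\mathbf e}^2}=\exp\bigl(X_{\mathbf w}(N+\mathbf e+\mathbf w)+X_{\mathbf w}(N-\mathbf e)\bigr).$$

If both $\mathbf e$ and $\mathbf e+\mathbf w$ belong to $\mathcal G$, the second expression is $e^{2m(n)+o(1)}\to0$ by (3.4). The first identity then shows that

$$\min\bigl(e^{X_{\mathbf e}},e^{X_{\mathbf e+\mathbf w}}\bigr)=o(y_{\mathbf e}).$$

Delete from $\mathcal G$ the lighter member of each such couple. By (3.5), the remaining set $\mathcal G'$ still has $p$-mass $1-o(1)$. The sets $\{\mathbf e,\mathbf e-\mathbf w\}$ with $\mathbf e\in\mathcal G'$ are disjoint, so

$$\frac hn\sum_{\mathbf e}y_{\mathbf e}\ge\frac hn\sum_{\mathbf e\in\mathcal G'}2\sqrt{y_{\mathbf e}\,y_{\mathbf e-\mathbf w}}=2-o(1).$$

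With (3.5) this gives $T\le1/4+o(1)$, a contradiction. $\square$

### 3.3 Bounds in all directions

From now on we take the representatives $a_k,b_l$ in $\mathbf e_{kl}$ to lie in $[0,1)$. Proposition 2.2 remains valid with this choice. Indeed, shifting $b_l$ by $1$ in $\mathbf e_{kl}$ multiplies $G^\pm_{kl}$ by $e^{\mp s}$, which leaves (2.3)–(2.7) unchanged, and similarly for $a_k$.

**Proposition 3.2** (Uniform bounds). *Under the assumptions of Proposition 3.1, and for bounded $D/n$, the following hold.*

(a) *We have $s_*(N\pm\mathbf e_{kl})=s_*(N)+O(1)$.*

(b) *For every direction, $-C(1+d(\mathbf e)^2)\le X_{\mathbf e}(N)\le C-c\,d(\mathbf e)^2$.*

(c) *The numbers $\tau_k,\sigma_l$ associated with the zero $s_0$ lie in $[c,C]$.*

*Proof.* We work in slightly larger ranges of $nh$ and $D/n$, so that the data $N\pm\mathbf e_{kl}$ are covered. The right side of (2.12) is bounded, and $e^{X_{\mathbf w}}\ge c$. Hence

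$$h\sum_le^{X_{\mathbf e_{kl}}}\le C,\qquad|\partial_{a_k}Y|\le C, \tag{3.6}$$

and similarly for $b_l$. These bounds hold for all $D$. Thus $s_*$ is Lipschitz in each endpoint, and $s_*(N-\mathbf e_{kl})$ varies by $O(1)$ as $(k,l)$ varies.

Adding $\mathbf w$ increases $s_*$ by an amount in $[\log5,C]$. So there is one integer $j_0$ such that $s_*(N-\mathbf e_{kl}+j_0\mathbf w)=s_*(N)+O(1)$ for all $k,l$. By (3.2), on the line $\operatorname{Re}s=s_*=s_*(N)$,

$$|R^\pm_{kl}|\le C\,\frac{G^\pm_{kl}(s_*)}{Z(N)},\qquad|(\partial_s-j_0)R^-_{kl}|\le C\,\frac{G^-_{kl}(s_*)}{Z(N)}.$$

By (2.4) we also have

$$\frac hn\sum_{k,l} G^+_{kl}(s_*)G^-_{kl}(s_*)\le CZ(N)^2,\qquad \frac hn\sum_{k,l}\langle R^+_{kl}R^-_{kl}\rangle=1.$$

Therefore (2.5) gives $-j_0+O(1)=D/n$. This proves (a) for $N-\mathbf e_{kl}$. Applying the result to $N+\mathbf e_{kl}$ in place of $N$ proves it for the other sign.

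By (a) and (3.2), $G^\pm_{kl}(s)$ is comparable to $Z(N\pm\mathbf e_{kl})$ for real $s=s_*+O(1)$. Proposition 2.2(a) then shows that the row and column sums of $he^{X_{\mathbf e_{kl}}}$ are bounded below. They are bounded above by (3.6). By (2.6) this matrix is entrywise comparable to a positive matrix of rank one. Hence $X_{\mathbf e_{kl}}=O(1)$ for all $k,l$, and (c) follows from the normalization in (2.6).

Finally, (b) follows from $X_{\mathbf e_{kl}}=O(1)$, from (a), and from $-C\le X_{\mathbf w}\le-\log5$. $\square$

## 4 The maximum principle

In this section $1/4<T\le1/2$. A sequence of data $N$, indexed by $h\to0$, is *admissible* if $nh\to T$, $D/n\to d$ and (1.1) holds. A statement holds for *most* indices if it holds, uniformly, for all but a fraction $o(1)$ of them.

### 4.1 Stable sequences

Choose weights

$$\lambda_{j\mathbf w}\ge0,\qquad\lambda_{\mathbf e}=h^2\lambda(y,z)\ge0\quad\text{for a pair }\mathbf e=(y,z).$$

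We require that $\lambda_{\mathbf w}>0$, that $\lambda$ is continuous with $\lambda(y+1,z+1)=\lambda(y,z)$, and that $\lambda_{j\mathbf w}$ and $\lambda(y,z)$ have Gaussian decay in $j$ and $z-y$. Define

$$S(N)=\sum_{\mathbf f}\lambda_{\mathbf f}X_{\mathbf f}(N),$$

where the sum runs over all directions of $N$. By Proposition 3.2, $S$ is bounded on admissible sequences.

A *move* replaces $N$ by $N\pm\mathbf e$, where $|d(\mathbf e)|\le\log(1/h)$. An admissible sequence is *stable* if, for each fixed $r$, all data within $r$ moves of $N$ have $S\ge S(N)-o(1)$.

**Lemma 4.1** (Existence of stable sequences). *For every admissible sequence $N^0$ there is a stable sequence $N$ with $S(N)\le S(N^0)$.*

*Proof.* Data within $h^{-1/2}$ moves of $N^0$ are admissible. In this range, the minimum of $S$ within $r$ moves of $N^0$ is a bounded nonincreasing function of $r$. So it drops by $O(h^{1/4})$ on some interval of length $h^{-1/4}$. Take for $N$ a minimizer corresponding to the left end of that interval. $\square$

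Introduce the theta function

$$\theta(u)=\sum_{j\in\mathbb Z}e^{-Lj^2/2+ju},\qquad\theta(u+L)=e^{u+L/2}\theta(u).$$

**Proposition 4.2** (Appearance of theta functions). *Let $N$ be stable. Along a subsequence there are $L>0$ and bounded numbers $\delta_{kl}$ such that, with $s_*=s_*(N)$ and locally uniformly in $u\in\mathbb C$,*

$$\frac{G_N(s_*+u)}{Z(N)}\to\theta(u),\qquad\frac{G^\pm_{kl}(s_*+u)}{Z(N\pm\mathbf e_{kl})}=\theta(u\pm\delta_{kl})+o(1)\quad\text{for most }(k,l). \tag{4.1}$$

*Proof.* Fix a direction $\mathbf f$. Let $\sum'$ run over the directions $\mathbf e$ with $|d(\mathbf e)|\le\log(1/h)$ that share no index $k$ or $l$ with $\mathbf f$. By Proposition 3.2, the omitted directions have $p$-mass $O(h)$.

Put $u^\pm_{\mathbf e}=X_{\mathbf e}(N\pm\mathbf f)-X_{\mathbf e}(N)$. The coefficients $c_{\mathbf e}$ at $N\pm\mathbf f$ differ from those at $N$ by a factor $1+O(h)$. So (2.10) at $N\pm\mathbf f$ gives $\sum'p_{\mathbf e}(N)\exp u^\pm_{\mathbf e}\le1+O(h)$, that is,

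$$\sum\nolimits'p_{\mathbf e}(N)\bigl(u^\pm_{\mathbf e}+\psi(u^\pm_{\mathbf e})\bigr)\le O(h).$$

Add the two inequalities, multiply by $\lambda_{\mathbf f}$ and sum over $\mathbf f$. Note that

$$u^+_{\mathbf e}+u^-_{\mathbf e}=X_{\mathbf f}(N+\mathbf e)+X_{\mathbf f}(N-\mathbf e)-2X_{\mathbf f}(N).$$

The terms of $S(N)$ and $S(N+\mathbf e)$ that involve an index of $\mathbf e$, or its copy, contribute $O(h)$. Keeping $\psi$ only for $\mathbf f=\mathbf w$, we obtain

$$\sum_{|d(\mathbf e)|\le\log(1/h)}p_{\mathbf e}\Bigl[S(N+\mathbf e)+S(N-\mathbf e)-2S(N)+\lambda_{\mathbf w}\psi\bigl(X_{\mathbf e}(N+\mathbf w)-X_{\mathbf e}(N)\bigr)\Bigr]\le O(h). \tag{4.2}$$

By stability, $S(N\pm\mathbf e)\ge S(N)-o(1)$. Also $p_{\mathbf w}\ge c$, and $p_{\mathbf e}\ge ch^2$ for pairs of bounded length. Hence, for $\mathbf e=\mathbf w$ and for most pairs of bounded length,

$$S(N\pm\mathbf e)=S(N)+o(1),\qquad X_{\mathbf e}(N+\mathbf w)=X_{\mathbf e}(N)+o(1). \tag{4.3}$$

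The first relation says that $N\pm\mathbf e$ is again stable. By induction, $N+j\mathbf w$ is stable for each fixed $j$, and $X_{\mathbf w}(N+j\mathbf w)=X_{\mathbf w}(N)+o(1)$. Pass to a subsequence along which this converges, and call the limit $-L$.

The same argument applies to $N\pm\mathbf e_{kl}$ for most $(k,l)$. Writing $\mathbf e=\mathbf e_{kl}$ and $L^\pm=-X_{\mathbf w}(N\pm\mathbf e)$, we get

$$Y(N\pm\mathbf e+j\mathbf w)=Y(N\pm\mathbf e)+jL^\pm+o(1).$$

The second relation in (4.3), for the direction $\mathbf e+i\mathbf w$ at the datum $N+j\mathbf w$, now reads

$$Y(N+\mathbf e)+Y(N-\mathbf e)-2Y(N)+(j+i)L^++(j-i)L^--2jL=o(1).$$

Taking $i,j\in\{0,1\}$ gives $L^\pm=L+o(1)$ and $s_*(N+\mathbf e)+s_*(N-\mathbf e)=2s_*(N)+o(1)$. This proves (4.1) coefficientwise, with $\delta_{kl}=s_*(N-\mathbf e_{kl})-s_*(N)$. The bound (3.2) makes the convergence locally uniform. $\square$

### 4.2 Derivation of the limiting equations

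Define, by symmetric summation,

$$\Lambda(u)=\frac12\sum_{m\in\mathbb Z}\tanh\frac{u-mL}2.$$

This function is odd, $\Lambda(u+L)=\Lambda(u)+1$, and $\Lambda'(u)=\sum_m\kappa(u-mL)$. Jacobi's triple product formula gives

$$(\log\theta)'(L/2-u)=\tfrac12-\Lambda(u). \tag{4.4}$$

To a solution $(L,\xi,\eta)$ we associate the numbers $X^0_{j\mathbf w}=-Lj^2$ and, for $\mathbf e=(y,z)$,

$$\exp X^0_{\mathbf e}=\frac{\xi'(y)\,\eta'(z)\,\theta'(L/2+\pi i)^2}{\theta(L/2+\delta)\,\theta(L/2-\delta)},\qquad\delta=\xi(y)-\eta(z). \tag{4.5}$$

**Proposition 4.3** (Limits of stable sequences). *Let $N$ be stable. Along a subsequence there is a solution for $(\mu,\nu,T,d)$ such that $X_{\mathbf e}(N)=X^0_{\mathbf e}+o(1)$ for each $\mathbf e=j\mathbf w$ and for most pairs of bounded length.*

*Proof.* We insert (4.1) into Proposition 2.2. By Proposition 3.2 all summands are bounded, so the exceptional indices do not contribute in the limit.

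The zeros $s_{-1}$ and $s_0$ correspond to $u\to-L/2$ and $u\to L/2$. The matrix $G^-$ has rank one at both, so there are bounded numbers $\xi_k,\eta_l$ with

$$G^-_{kl}(s_{-1})/G^-_{kl}(s_0)=e^{\xi_k-\eta_l}.$$

Since $\theta(-L/2-\delta)/\theta(L/2-\delta)=e^\delta$, we have $\delta_{kl}=\xi_k-\eta_l+o(1)$ for most $(k,l)$.

By (2.7) and (4.4), we can choose the constants in

$$\alpha_h(u)=\text{const}+h\sum_l\sigma_l\Lambda(u-\eta_l),\qquad\beta_h(u)=\text{const}+h\sum_k\tau_k\Lambda(u-\xi_k)$$

so that, for most $k$ and most $l$,

$$\alpha_h(\xi_k)=a_k+o(1),\qquad\beta_h(\eta_l)=b_l+o(1). \tag{4.6}$$

Next we compute the means. A constant multiple of $\theta(u\pm\delta)/\theta(u+\pi i)$ gains the factor $-e^{\pm\delta}$ under $u\mapsto u+L$. Let $r^\pm$ be its residue at $L/2$. Moving the contour from $\operatorname{Re}u=0$ to $\operatorname{Re}u=L$ shows that its Fourier coefficient of $e^{\pm mu}$ on the imaginary axis is

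$$-\frac{r^\pm e^{\mp\delta/2}}{2\cosh((\delta-mL)/2)}.$$

By (2.6), the product of the residues of $R^+_{kl}$ and $R^-_{kl}$ is $\tau_k\sigma_l$. Hence, for most $(k,l)$,

$$\langle R^+_{kl}R^-_{kl}\rangle=\tau_k\sigma_l\,\Lambda'(\xi_k-\eta_l)+o(1), \tag{4.7}$$

$$\bigl\langle R^+_{kl}(b_l-a_k-\partial_s)R^-_{kl}\bigr\rangle=\tau_k\sigma_l\sum_m(b_l+m-a_k)\,\kappa(\xi_k-\eta_l-mL)+o(1). \tag{4.8}$$

The row and column sums of (4.7) give, for most $k$ and most $l$,

$$\tau_k\,\alpha_h'(\xi_k)=1+o(1),\qquad\sigma_l\,\beta_h'(\eta_l)=1+o(1). \tag{4.9}$$

Along a subsequence, $\alpha_h$ and $\beta_h$ converge in $C^1$ to functions with positive derivatives. Let $\xi$ and $\eta$ be the inverses of these limits. By (4.6) and (4.9), for most $k$ and most $l$,

$$(\xi_k,\tau_k)=(\xi(a_k),\xi'(a_k))+o(1),\qquad(\eta_l,\sigma_l)=(\eta(b_l),\eta'(b_l))+o(1).$$

Passing to the limit in the formula for $\alpha_h'$, we find

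$$(\xi^{-1})'(u)=T\int_{\mathbb R}\eta'(z)\,\kappa(u-\eta(z))\,d\nu(z),\qquad u\in\mathbb R.$$

This is the first equation of (1.2), and $\beta_h'$ gives the second. Equations (2.5) and (4.8) give (1.3). Finally, (4.1) gives the limit of $X_{j\mathbf w}$, and together with (2.6) it gives (4.5). $\square$

## 5 The complex Burgers equation and uniqueness

In this section $T>0$ is arbitrary. We prove the uniqueness statement of Theorem 1.2.

### 5.1 Construction of a flow

Let $(L,\xi,\eta)$ be a solution. Let $\tau$ be the image of $T\xi'\,d\mu$ under $\xi$, and $\sigma$ the image of $T\eta'\,d\nu$ under $\eta$. These measures are $L$-periodic, and (1.2) says that

$$(\xi^{-1})'=\kappa*\sigma,\qquad(\eta^{-1})'=\kappa*\tau.$$

In particular both have mass $1$ per period. On the strip $\mathbb S=\{\zeta=u+i\phi:0<\phi<\pi\}$ define

$$\alpha(\zeta)=\text{const}+\int_{[0,L)}\Lambda(\zeta-u')\,d\sigma(u'),\qquad\beta(\zeta)=\text{const}+\int_{[0,L)}\Lambda(\zeta-\pi i-u')\,d\tau(u').$$

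The real constants are chosen so that $\alpha(u)=\xi^{-1}(u)$ and $\beta(u+\pi i)=\eta^{-1}(u)$.

For $k(\zeta)=\frac12\tanh(\zeta/2)$ and $\omega=\cosh(\zeta/2)$ we have, in $\mathbb S$,

$$\operatorname{Im}k=\frac{\sin\phi}{4|\omega|^2},\qquad\frac{k'}{\operatorname{Im}k}=\frac{\bar\omega}{\omega\sin\phi},\qquad|\arg\omega|<\frac\phi2.$$

Averaging over real translates of $k$, and arguing in the same way with $\zeta-\pi i$, we get

$$0<\operatorname{Im}\alpha\le\frac{C\phi}{\pi-\phi},\qquad0<-\operatorname{Im}\beta\le\frac{C(\pi-\phi)}\phi, \tag{5.1}$$

$$\frac{\operatorname{Re}\alpha'}{\operatorname{Im}\alpha}>\cot\phi>\frac{\operatorname{Re}\beta'}{\operatorname{Im}\beta}. \tag{5.2}$$

Define real functions $t,x,v,\rho$ on $\mathbb S$ by

$$t=\frac{\operatorname{Im}\alpha}{\operatorname{Im}\alpha-\operatorname{Im}\beta},\qquad x=(1-t)\alpha+t\beta,\qquad f=\beta-\alpha=v-i\pi T\rho. \tag{5.3}$$

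Then $dx-f\,dt=((1-t)\alpha'+t\beta')\,d\zeta$, which does not vanish by (5.2). Thus $\Psi=(t,x)$ is a local diffeomorphism onto an open set $\Omega\subset(0,1)\times\mathbb R$.

Since $f$ is holomorphic, $(dx-f\,dt)\wedge df=0$. This is the complex Burgers equation $f_t+ff_x=0$, or equivalently

$$\rho_t+(\rho v)_x=0,\qquad v_t+vv_x=\pi^2T^2\rho\rho_x. \tag{5.4}$$

By (5.1),

$$\pi^2T^2\,t(1-t)\rho^2=-\operatorname{Im}\alpha\operatorname{Im}\beta\le C. \tag{5.5}$$

### 5.2 Regularization and boundary values

Convolve $\alpha,\beta,\sigma,\tau$ in the real direction with a Gaussian of variance $\epsilon$. Then $\sigma_\epsilon,\tau_\epsilon$ are smooth positive densities. The functions $\alpha_\epsilon,\beta_\epsilon$ are smooth on the closed strip, with

$$\operatorname{Im}\alpha_\epsilon(u+\pi i)=\pi\sigma_\epsilon(u),\qquad\operatorname{Im}\beta_\epsilon(u)=-\pi\tau_\epsilon(u).$$

Repeat (5.3) with $T$ replaced by $T_\epsilon=\int_0^L\alpha_\epsilon'\tau_\epsilon\,du$, which tends to $T$ as $\epsilon\to0$.

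The map $\Psi_\epsilon$ sends the two sides of the strip to $t=0$ and $t=1$, and $\zeta\mapsto\zeta+L$ corresponds to $x\mapsto x+1$. So it is a proper local diffeomorphism, and hence a diffeomorphism of $\mathbb S$ onto $(0,1)\times\mathbb R$. We obtain a periodic solution of (5.4) whose density $\rho_\epsilon$ is positive and continuous up to the boundary, with mass $1$ per period.

At $t=0$ the measure $\rho_\epsilon\,dx$ is the image of $\alpha_\epsilon'\tau_\epsilon\,du/T_\epsilon$ under $\alpha_\epsilon$, which tends to $\mu$. At $t=1$ it tends to $\nu$ in the same way.

**Lemma 5.1** (Momentum). *The conserved quantity $d_\epsilon=\int_0^1\rho_\epsilon v_\epsilon\,dx$ tends to $d$.*

*Proof.* We omit $\epsilon$ from the functions. Let $\Phi$ be holomorphic in $\mathbb S$, smooth up to the boundary, and of polynomial growth. Poisson's formula for the strip gives

$$\pi\operatorname{Re}\Phi'(u)=\int\kappa(u-u')\operatorname{Im}\Phi(u'+\pi i)\,du'-\mathcal N[\operatorname{Im}\Phi](u),$$

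where $\mathcal N$ is convolution on $\mathbb R$ with an even, exponentially decaying distribution. Apply this to $\Phi=\beta$ and to $\Phi=\alpha\beta$. The first choice gives $\operatorname{Re}\beta'=\mathcal N\tau$, and then the second gives

$$\int\kappa(u-u')\beta(u'+\pi i)\sigma(u')\,du'=\alpha'\operatorname{Re}\beta+\alpha\,\mathcal N\tau-\mathcal N(\alpha\tau).$$

Integrate against $\tau$ over a period. The last two terms cancel, because

$$r\mapsto\int_0^L\tau(u)\tau(u+r)\bigl(\alpha(u)-\alpha(u+r)\bigr)\,du$$

is an odd function. Using $\alpha'=\kappa*\sigma$, we get

$$\int_0^L\!\!\int\bigl(\beta(u'+\pi i)-\alpha(u)\bigr)\kappa(u-u')\sigma(u')\tau(u)\,du'\,du=\int_0^L(\operatorname{Re}\beta-\alpha)\,\alpha'\tau\,du=T_\epsilon d_\epsilon.$$

By (1.3), the left side tends to $Td$. $\square$

The local diffeomorphism $\Psi$ is a locally smooth limit of the injective maps $\Psi_\epsilon$, so it is injective. On $\Omega$ we have $(\rho_\epsilon,v_\epsilon)\to(\rho,v)$ locally uniformly.

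If $0<t<1$ and $(t,x)\notin\Omega$, then $\Psi_\epsilon^{-1}(t,x)$ approaches the sides of the strip. Since $\operatorname{Im}\alpha_\epsilon=\pi T_\epsilon t\rho_\epsilon$ and $-\operatorname{Im}\beta_\epsilon=\pi T_\epsilon(1-t)\rho_\epsilon$, the bounds (5.1) give $\rho_\epsilon(t,x)\to0$. For the same reason $\rho$, extended by zero, is continuous on $(0,1)\times\mathbb R$. Thus $\Omega=\{\rho>0\}$, and $\Omega/\mathbb Z\cong\mathbb S/L\mathbb Z$ is the annulus of Remark 1.6.

### 5.3 Proof of uniqueness

Let $Q(t,q)$ be the trajectories of the velocity $v_\epsilon$, labelled by mass. Thus $Q_q=1/\rho_\epsilon$ and $Q(t,q+1)=Q(t,q)+1$. We normalize the labels by $\int_0^1Q(0,q)\,dq=0$, so that $\int_0^1Q(1,q)\,dq=d_\epsilon$. Equations (5.4) become

$$Q_{tt}=\tfrac13\pi^2T_\epsilon^2\,\partial_q(\rho_\epsilon^3).$$

Take a second solution for $(\mu,\nu,T,d)$, marked by tildes, and put

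$$V(t)=\int_0^1(Q-\tilde Q)^2\,dq.$$

A nondecreasing function with $Q(q+1)=Q(q)+1$ is determined by its mean and its distribution modulo $1$, and depends continuously on them in $L^2(0,1)$. Hence $V(0)\to0$ and, by Lemma 5.1, $V(1)\to0$ as $\epsilon\to0$.

Integration by parts gives

$$\frac12V''\ge\frac{\pi^2}3\int_0^1\Bigl(\frac1{\tilde\rho_\epsilon}-\frac1{\rho_\epsilon}\Bigr)\bigl(T_\epsilon^2\rho_\epsilon^3-\tilde T_\epsilon^2\tilde\rho_\epsilon^3\bigr)\,dq.$$

The integrand is nonnegative unless $\rho_\epsilon/\tilde\rho_\epsilon$ lies between $1$ and $(\tilde T_\epsilon/T_\epsilon)^{2/3}$, in which case it is $o(1)\rho_\epsilon^2$. By (5.5) we get $V''\ge-o(1)/(t(1-t))$. The function $1/(t(1-t))$ has a bounded second primitive, so $V\to0$ uniformly on $[0,1]$.

The inverse function of $Q(t,\cdot)$ has derivatives $\rho_\epsilon$ in $x$ and $-\rho_\epsilon v_\epsilon$ in $t$. The difference of the two inverse functions tends to zero in $L^1$. Therefore $\rho=\tilde\rho$, so that $\Omega=\tilde\Omega$, and $v=\tilde v$ on $\Omega$.

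Since $\alpha=x-tf$ and $\beta=x+(1-t)f$, the diffeomorphism $\chi=\tilde\Psi^{-1}\circ\Psi$ of $\mathbb S$ satisfies $\tilde\alpha\circ\chi=\alpha$ and $\tilde\beta\circ\chi=\beta$. Hence it is holomorphic. It also satisfies $\chi(\zeta+L)=\chi(\zeta)+\tilde L$, so it fixes both ends of the strip and is a real translation. Thus $L=\tilde L$, and $(\xi,\eta)$ and $(\tilde\xi,\tilde\eta)$ differ by a common constant. $\square$

## 6 Proofs of Theorems 1.2, 1.3 and 1.4

Theorem 1.3 asserts that $X_{\mathbf w}(N)\to-L(d)$.

### 6.1 The case $1/4<T\le1/2$

First apply Lemma 4.1 and Proposition 4.3 with $S=X_{\mathbf w}$. This proves that a solution exists. By Section 5, the numbers $X^0_{\mathbf e}$ depend only on $(\mu,\nu,T,d)$.

Now choose the weights

$$\lambda_{j\mathbf w}=(2j^2/T-1)\,e^{-Lj^2},\qquad\lambda_{\mathbf e}=h^2T^{-1}\exp X^0_{\mathbf e}\quad\text{for pairs}.$$

They satisfy the requirements of Section 4.1. By (1.1), each of the sums $\sum\lambda_{\mathbf e}$ and $\sum\lambda_{\mathbf e}X^0_{\mathbf e}$ has the same limit along all admissible sequences. The first limit is $1$, as we see by passing to the limit in (2.10) along the stable sequence just used. Call the second limit $S^0$.

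Let $N^0$ be any admissible sequence. Apply Lemma 4.1 and Proposition 4.3 with the new weights. By uniqueness and Proposition 3.2(b), the resulting stable sequence has $S(N)\to S^0$. Since $S(N^0)\ge S(N)$, we obtain

$$\sum_{\mathbf e}\lambda_{\mathbf e}\bigl(X_{\mathbf e}(N^0)-X^0_{\mathbf e}\bigr)\ge-o(1).$$

On the other hand, (2.10) at $N^0$ says that

$$\sum_{\mathbf e}\lambda_{\mathbf e}\exp\bigl(X_{\mathbf e}(N^0)-X^0_{\mathbf e}\bigr)=1+o(1).$$

Subtracting, we get

$$\sum_{\mathbf e}\lambda_{\mathbf e}\,\psi\bigl(X_{\mathbf e}(N^0)-X^0_{\mathbf e}\bigr)\to0.$$

All terms are nonnegative and $\lambda_{\mathbf w}>0$. Hence $X_{\mathbf w}(N^0)\to-L$.

### 6.2 The case $T>1/2$

Let $m=\lceil2T\rceil$, so that $1/4<T/m\le1/2$. We pass to the $m$-fold cover of the circle, rescaled to length $1$. It carries the datum $\hat N$ with the $nm$ points $(a_k+r)/m$ and $(b_l+r)/m$, where $0\le r<m$. The displacement is $D$ and the variance is $h/m^2$. The limiting parameters are $(\hat\mu,\hat\nu,T/m,d/m)$, with $\hat\mu,\hat\nu$ the lifted measures.

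Section 6.1 provides a solution $(\hat L,\hat\xi,\hat\eta)$. By uniqueness, translation by $1/m$ adds a common constant to $\hat\xi$ and $\hat\eta$, and this constant must be $\hat L/m$. Hence

$$L=\hat L/m,\qquad\xi(y)=\hat\xi(y/m),\qquad\eta(z)=\hat\eta(z/m)$$

is a solution for $(\mu,\nu,T,d)$.

The matrix $[\varphi(b_l-a_k)]$ of the cover is a twisted block circulant. The discrete Fourier transform in $r$ factorizes its determinant. Since $\prod_{r}\sin(\pi(u+r)/m)$ is a constant multiple of $\sin\pi u$, the result is

$$\hat W(ms)=\text{const}\cdot\prod_{r=0}^{m-1}W(s+2\pi ir/m), \tag{6.1}$$

with a nonzero constant that is independent of the endpoints.

By Section 3.1, the zeros $\hat s_j$ of $\hat W$ are simple and real modulo $2\pi i$, and $\hat s_{j+2}-\hat s_j\ge\log5$. By Section 6.1 and Hurwitz's theorem, $\hat s_{j+1}-\hat s_j\to\hat L$ for each $j$.

Equation (6.1) shows that, modulo $2\pi i$, the function $W$ has exactly one zero on each line $\operatorname{Re}s=s_j:=\hat s_j/m$, and no others. By conjugation symmetry this zero is $s_j$ or $s_j+\pi i$. The second option is excluded because $G_N>0$ on $\mathbb R$. It also follows from (6.1) that $\langle W'/W\rangle=0$ on vertical lines between $s_{-1}$ and $s_0$.

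As a function of $e^s$, the series $G_N$ has order zero at $0$ and at $\infty$. Hadamard's factorization therefore gives

$$G_N(s)=\text{const}\cdot\prod_{j\ge0}(1+e^{s-s_j})\prod_{j<0}(1+e^{s_j-s}).$$

Put $s=s_0-L/2+u$. By dominated convergence and the triple product formula, the product converges locally uniformly to a positive multiple of $\theta(u)$. Comparing Fourier coefficients gives $X_{\mathbf w}(N)\to-L$.

This proves Theorem 1.3. Since the convergence holds along every sequence with $D_n/n\to d$, it is locally uniform in $d$, and $L(d)$ is continuous. This completes the proof of Theorem 1.2 as well. $\square$

### 6.3 Proof of Theorem 1.4

Adding $n\mathbf w$ amounts to translating every $b_l$ by $1$. By (2.2),

$$\frac{D+n/2}h=\sum_{j=0}^{n-1}Y(N+j\mathbf w)=nY(N)-\sum_{j=1}^{n-1}(n-j)\,X_{\mathbf w}(N+j\mathbf w). \tag{6.2}$$

If $D/n\to d$, Theorem 1.3 therefore gives

$$\frac{Y(N)}n\to\Phi(d):=\frac{d+1/2}T-\int_0^1(1-u)L(d+u)\,du.$$

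The increments of $Y$ are $-X_{\mathbf w}$, so $\Phi'=L>0$. Hence (1.4) has at most one root.

Choose $D$ to maximize $P_n$. Then $Y(N-\mathbf w)\le0\le Y(N)$. By the monotonicity of $Y$, the first equality in (6.2), applied at $N$ and at $N-n\mathbf w$, gives $|D|\le n/2$. Thus $Y(N)$ and $s_*(N)$ are bounded in absolute value by $|X_{\mathbf w}(N)|=O(1)$. Every limit point of $D/n$ is then a zero of $\Phi$. So $d_*$ exists and $D/n\to d_*$.

For each fixed $j$, Theorem 1.3 now gives

$$\frac{P_n(D+j)}{P_n(D)}=\exp\bigl(-js_*(N)-Lj^2/2+o(1)\bigr).$$

By Lemma 2.1 the left side is log-concave in $j$, so its tails are exponentially small uniformly in $n$. Summing over $j$ proves the theorem, with $c_n=D-s_*(N)/L$. $\square$

## References

[AH] A. Aggarwal and J. Huang, Local statistics and concentration for non-intersecting Brownian bridges with smooth boundary data, arXiv:2308.04318.

[ARV] A. Ahn, M. Russkikh and R. Van Peski, Lozenge tilings and the Gaussian free field on a cylinder, Comm. Math. Phys. 396 (2022).

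[BGG] G. Borot, V. Gorin and A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.

[BL] R. Buckingham and K. Liechty, Nonintersecting Brownian bridges on the unit circle with drift, J. Funct. Anal. 276 (2019).

[DeK] S. Delvaux and A. B. J. Kuijlaars, A phase transition for non-intersecting Brownian motions, and the Painlevé II equation, arXiv:0809.1000.

[DKZ] S. Delvaux, A. B. J. Kuijlaars and L. Zhang, Critical behavior of non-intersecting Brownian motions at a tacnode, Comm. Pure Appl. Math. 64 (2011).

[DoK] M. Douglas and V. Kazakov, Large $N$ phase transition in continuum QCD$_2$, Phys. Lett. B 319 (1993).

[Ev] L. C. Evans, Classical solutions of fully nonlinear, convex, second-order elliptic equations, Comm. Pure Appl. Math. 35 (1982).

[FMS] P. Forrester, S. Majumdar and G. Schehr, Non-intersecting Brownian walkers and Yang–Mills theory on the sphere, Nuclear Phys. B 844 (2011).

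[Fr] I. Frenkel, Orbital theory for affine Lie algebras, Invent. Math. 77 (1984).

[GM] D. Gross and A. Matytsin, Some properties of large-$N$ two-dimensional Yang–Mills theory, Nuclear Phys. B 437 (1995).

[Gu] A. Guionnet, First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models, Comm. Math. Phys. 244 (2004).

[GZ] A. Guionnet and O. Zeitouni, Large deviations asymptotics for spherical integrals, J. Funct. Anal. 188 (2002).

[HW] D. Hobson and W. Werner, Non-colliding Brownian motions on the circle, Bull. London Math. Soc. 28 (1996).

[Hu] J. Huang, Edge universality for nonintersecting Brownian bridges, arXiv:2011.01752.

[KR] S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I, J. Multivariate Anal. 10 (1980).

[KO] R. Kenyon and A. Okounkov, Limit shapes and the complex Burgers equation, Acta Math. 199 (2007).

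[Kr] N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

[LW] K. Liechty and D. Wang, Nonintersecting Brownian motions on the unit circle, Ann. Probab. 44 (2016).

[Ma] A. Matytsin, On the large-$N$ limit of the Itzykson–Zuber integral, Nuclear Phys. B 411 (1994).
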